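\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\cox}[1]{\mathtt{#1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}
\allowdisplaybreaks

\begin{document}
\title[Two-sided descents on arbitrary Coxeter groups]{A central limit theorem and optimal rates for two-sided descents on arbitrary Coxeter groups}
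\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a Mallows distributed element of a finite or infinite Coxeter group. We determine exactly when $\des(w)+\des(w^{-1})$ is asymptotically normal: its variance has to diverge, and the number of simple reflections that $w$ conjugates to simple reflections has to be concentrated. The second condition can fail. It is automatic for finite and affine groups, and whenever the parameter is at most a fixed fraction of the radius of convergence of the Poincar\'e series. In these cases we prove a Berry--Esseen bound of optimal order whose constant does not depend on the group. This answers questions of He and Sun and strengthens theorems of Br\"uck--R\"ottger, F\'eray and Sun.

\smallskip
\noindent\textbf{Keywords.} Coxeter statistics, Mallows measure, Berry--Esseen bound, Stein's method
\end{abstract}

\maketitle

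\section{Introduction}
A descent of a permutation $w$ is an index $i$ with $w(i)>w(i+1)$. In a Coxeter system $(W,S)$ with length function $\ell$, the corresponding notion is a generator $s$ with $\ell(ws)<\ell(w)$. For a random element $w$, we study
\[
D\coloneqq\des(w),\qquad D'\coloneqq\des(w^{-1}),\qquad T\coloneqq D+D',
\]
where $\des$ counts descents. Kahle and Stump \cite{KS} proved that for uniform elements of finite Coxeter groups, $D$ satisfies the central limit theorem (CLT) precisely when its variance diverges, and they raised the same question for $T$. Br\"uck and R\"ottger \cite{BR} settled it for what they call well-behaved sequences of groups, and F\'eray \cite{Fer} removed this hypothesis. Building on work of He \cite{He} on symmetric groups, Sun \cite{Sun} extended the result to Mallows measures on all finite Coxeter groups.

Mallows measures also exist on infinite groups. If $W$ is irreducible, let $\rho\in(0,\infty]$ be the radius of convergence of $W(z)=\sum_wz^{\ell(w)}$. For $0<q<\rho$, the \emph{Mallows measure} gives $w$ the probability $q^{\ell(w)}/W(q)$. On a reducible group we take a product of such measures, where each irreducible component may have its own parameter, and we write $q_s$ for the parameter of the component containing $s$. He and Sun both asked whether the CLT extends to infinite groups such as the affine symmetric groups. He also asked for estimates that depend only on simple data of the group, noting that none were known even for the uniform measure.

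Our answer involves the statistic
\[
Z(w)\coloneqq\sum_{s\in S}\frac{q_s}{(1+q_s)^2}\,\one[wsw^{-1}\in S].
\]

\begin{theorem}\label{t:criterion}
Let $(W_n)_n$ be any sequence of Coxeter groups of finite rank, each equipped with a Mallows measure, and let $T_n$ and $Z_n$ be the associated random variables. The following statements are equivalent:
\begin{enumerate}
\item the CLT holds for $(T_n)_n$;
\item $\VV(T_n)\to\infty$ and $\EE|Z_n-\EE Z_n|=o(\VV(T_n))$.
\end{enumerate}
\end{theorem}

The condition on $Z_n$ cannot be omitted, even for Coxeter graphs of degree at most $8$ (Examples~\ref{ex:star} and~\ref{ex:tree}). So the variance criterion of \cite{BR,Fer,Sun} is false for infinite groups. Our second result shows that it can only fail close to the radius of convergence. Let $\varepsilon$ be the minimum of $1-q/\rho$ over the irreducible components that are neither finite nor affine, with $\varepsilon\coloneqq1$ if there are none. Let $\dK(X)$ be the Kolmogorov distance between the standardisation of $X$ and the standard Gaussian.

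\begin{theorem}\label{t:rate}
There are absolute constants $c,C>0$ such that for every Coxeter group of finite rank and every Mallows measure on it,
\[
\frac{c}{1+\sqrt{\VV(T)}}\le\dK(T)\le\frac{C}{\varepsilon^2\sqrt{\VV(T)}}
\qquad\text{and}\qquad
\dK(D)\le\frac{C}{\sqrt{\VV(D)}}.
\]
\end{theorem}

Thus for products of finite and affine groups, $\dK(T)$ is of exact order $\min(1,\VV(T)^{-1/2})$, uniformly in the group and over the whole range of parameters. Example~\ref{ex:star} shows that the exponent of $\varepsilon$ cannot be lowered below $1/2$; we do not determine its best value in $[1/2,2]$. We also obtain a joint CLT for $(D,D')$ (Corollary~\ref{c:joint}), which addresses another question in \cite{Sun}.

Earlier rates concern individual families of groups. The uniform measure was treated by Vatutin \cite{Vat}, Chatterjee--Diaconis \cite{CD} and \"Ozdemir \cite{Oz} in type $\cox A$, and by R\"ottger \cite{Roe} in types $\cox B$ and $\cox D$, partly with error bounds. For Mallows measures, bounds for Lipschitz test functions are due to He \cite{He} in type $\cox A$ and to Sun \cite{Sun} in types $\cox B$ and $\cox D$. We do not use these results.

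Like He and Sun, we apply Stein's method to the move that multiplies $w$ by one generator. Their estimates are computations with signed or unsigned permutations, whereas ours rest on parabolic factorisations and on the fact that $1/W(z)$ is holomorphic in the unit disc. The error terms of Stein's method split into the fluctuation of $Z$ and terms that are local in the Coxeter graph. The main difficulty is to bound the local terms by $\VV(D)$, since the graph may have large degrees and $\VV(D)$ may be far smaller than $\EE D$.

\subsection*{Structure of article}
Section~\ref{s:prelim} fixes notation and computes variances. Section~\ref{s:series} derives estimates from the Poincar\'e series. The local terms are bounded in Section~\ref{s:local} and the fluctuation of $Z$ in Section~\ref{s:Z}. Section~\ref{s:stein} contains the normal approximation. In Section~\ref{s:main} we prove the theorems and give the counterexamples.

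\section{Preliminaries}\label{s:prelim}

\subsection{Central limit theorems and constants}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. For a random variable $X$ with finite positive variance, put $\widetilde X\coloneqq(X-\EE X)/\sqrt{\VV(X)}$ and $\dK(X)\coloneqq\sup_x|\PP(\widetilde X\le x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. The CLT for $(X_n)_n$ is equivalent to $\dK(X_n)\to0$. If $X$ is integer-valued, Chebyshev's inequality puts mass at least $3/4$ on at most $4\sqrt{\VV(X)}+1$ points. Since $\Phi$ is continuous, this gives
\begin{equation}\label{eq:lower}
\dK(X)\ge\frac{3}{8\big(4\sqrt{\VV(X)}+1\big)}.
\end{equation}

\subsection{Coxeter groups}
Let $(W,S)$ have rank $n=|S|\ge1$, and let $m_{st}$ be the order of $st$. We write $s\sim t$ if $m_{st}\ge3$; this defines the Coxeter graph. Let $\partial s$ be the set of neighbours of $s$, let $d_s\coloneqq|\partial s|$ and $B(s)\coloneqq\partial s\cup\{s\}$. The descent set of $w$ is $\Des(w)$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$ and $W^J$ the set of elements without descents in $J$. We use the following standard facts, see \cite{BB,Hum}.
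\begin{itemize}
\item[(C1)] Any two reduced words for $w$ are connected by braid moves, so they use the same set $\supp(w)$ of letters. A word with distinct letters is reduced, and two of its letters that are neighbours in the graph occur in the same order in every reduced word for that element.
\item[(C2)] There is a unique factorisation $w=w^Jw_J$ with $w^J\in W^J$ and $w_J\in W_J$. Lengths add, $\Des(w)\cap J=\Des(w_J)$, and $(w_J)_I=w_I$ for $I\subseteq J$.
\item[(C3)] If $\ell(ws)>\ell(w)$, then $\Des(ws)\subseteq\Des(w)\cup\{s\}$, and $\Des((ws)^{-1})$ is the disjoint union of $\Des(w^{-1})$ and $S\cap\{wsw^{-1}\}$.
\item[(C4)] The group $W_{\Des(w)}$ is finite. Hence a descent of $w$ has at most three neighbours in $\Des(w)$.
\end{itemize}
A finite Coxeter group with degrees $\nu_1,\dots,\nu_n\ge2$ has
\begin{equation}\label{eq:solomon}
W(z)=\prod_{i=1}^n\frac{1-z^{\nu_i}}{1-z}.
\end{equation}
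If it is irreducible, no degree occurs more than twice, and by Bott's formula the series of the associated affine group is obtained on dividing by $\prod_i(1-z^{\nu_i-1})$. For every Coxeter group, Steinberg's formula states that
\begin{equation}\label{eq:steinberg}
f_J(z)\coloneqq\frac1{W_J(z)}=\sum_{I\subseteq J,\ W_I\text{ finite}}(-1)^{|I|}\frac{z^{\deg W_I(z)}}{W_I(z)}.
\end{equation}
For these formulas see \cite[\S\S3.15, 5.12, 8.9]{Hum} and \cite{Ter}. Terragni \cite[Theorem B]{Ter} proved that an irreducible system which is neither finite nor affine has $1/\rho>1.13$, so that $\rho\le9/10$.

\subsection{Coxeter statistics}
Until the end of Section~\ref{s:Z}, there is a single parameter: $w$ has law $q^{\ell(w)}/W(q)$ with $0<q<\rho$. We set
\[
p\coloneqq\frac q{1+q},\qquad v\coloneqq p(1-p),\qquad h_s\coloneqq qd_s.
\]
The elements $w$ and $w^{-1}$ have the same law. By (C2), $w^J$ and $w_J$ are independent, and $w_J$ is Mallows distributed on $W_J$. Consequently $w_I$ and $w_J$ are independent if $I$ and $J$ are disjoint and not joined by an edge.

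Let $X_s\coloneqq\one[s\in\Des(w)]$. Let $w^{-s}$ and $w^{+s}$ be the shorter and the longer of $w$ and $ws$, and put $\nabla_sF(w)\coloneqq F(w^{+s})-F(w^{-s})$. The indicator $X_s$ has mean $p$ and is independent of $w^{-s}$. So for bounded functions $F,G$ with $\nabla_sG=0$,
\begin{equation}\label{eq:parts}
\EE\big((X_s-p)GF\big)=v\,\EE(G\,\nabla_sF).
\end{equation}
For $t\ne s$ let $b_{st}\coloneqq-\nabla_sX_t$, and define
\[
k_s\coloneqq\sum_{t\ne s}b_{st},\qquad\delta_s\coloneqq\nabla_sD=1-k_s,\qquad N_s\coloneqq\one[wsw^{-1}\in S],\qquad N\coloneqq\sum_sN_s.
\]
Thus $Z=vN$, and $N(w^{-1})=N(w)$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $t\notin B(s)$, then $b_{st}=0$. If $t\sim s$ and $m=m_{st}$, then $b_{st}$ is a $\{0,1\}$-valued function of $w_{\{s,t\}}$ which vanishes unless $t\in\supp(w_{\{s,t\}})$, and
\[
\EE b_{st}=a_m(q)\coloneqq\frac{q+\dots+q^{m-2}}{1+\dots+q^{m-1}},\qquad a_\infty(q)\coloneqq q.
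\]
If moreover $q\le1$, then $a_3(q)\le a_m(q)\le q$ and $\PP(t\in\Des(w^{+s}))\le q^2$.
\item We have $\nabla_sD'=N_s$. If $N_s=1$, then $k_s=0$; in particular $N_s\le\delta_s^2$.
\item $\VV(D)=v\sum_s\big(1-\sum_{t\sim s}a_{m_{st}}(q)\big)$ and $\VV(T)=2\VV(D)+2\EE Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The length $j$ of $(w^{-s})_{\{s,t\}}$ satisfies $0\le j<m_{st}$, with probabilities proportional to $q^j$. The generator $t$ is a descent of $w^{-s}$ if and only if $j\ge1$, and of $w^{+s}$ if and only if $j=m_{st}-1$. Also $a_m(q)=1-(1+q^{m-1})/(1+\dots+q^{m-1})$ increases with $m$ if $q\le1$. This proves (1). The first claim of (2) is (C3). If $N_s=1$, then $w^{+s}=rw^{-s}$ with $r\in S$, so (C3) applied to the inverses gives $\Des(w^{-s})\subseteq\Des(w^{+s})$. For (3), sum \eqref{eq:parts} over $s$ with $G=1$ and $F\in\{D,D'\}$.
\end{proof}

If $q>1$, then $W$ is finite. Left multiplication by the longest element replaces $q$ by $1/q$ and $X_s$ by $1-X_s$, and it preserves $v$, $\delta_s$ and $N_s$. We will use this symmetry to reduce to $q\le1$.

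\section{Estimates from the Poincar\'e series}\label{s:series}
We first show that deleting one generator changes $w$ very little on average.

\begin{proposition}\label{p:length}
If $q<r\le\min(\rho,9/10)$, then $\sum_{s}\EE\,\ell(w^{S\setminus s})\le Cnq(1-q/r)^{-3}$.
\end{proposition}
\begin{proof}
For $|z|<1$ and $\nu\ge2$ we have $|z^{\nu-1}(1-z)/(1-z^\nu)|\le|z|/(1-|z|)$. By \eqref{eq:solomon} and \eqref{eq:steinberg}, each $f_J$ is holomorphic in the unit disc, with $f_J(0)=1$ and $|f_J(z)|\le(1-|z|)^{-n}$. In particular $\log|f_J|\le Cnr$ on $|z|\le21r/20$. By Jensen's inequality and Landau's lemma \cite[Lemmas 6.1 and 6.3]{MV}, $f_J$ has at most $Cnr$ zeros $z_j$ in $|z|\le41r/40$, and
\[
\Big|\frac{f_J'(z)}{f_J(z)}-\sum_j\frac1{z-z_j}\Big|\le Cn\qquad\text{for }|z|\le r.
\]
As $W_J(z)$ converges for $|z|<r$, all zeros satisfy $|z_j|\ge r$. Write $\log W_J(z)=\sum_{k\ge1}c_k(J)z^k$. Cauchy's estimate yields
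\begin{equation}\label{eq:coeff}
k|c_k(J)|\le Cnr^{1-k}\qquad\text{for all }J\subseteq S.
\end{equation}

We now use the symmetrisation technique from the study of Boolean functions, cf.~\cite{NS}. Since $W_J(z)=\sum_{x\in W}z^{\ell(x)}\prod_{s\in\supp(x)}\one[s\in J]$, the coefficient $c_k(J)$ is a multilinear polynomial of degree at most $k$ in the indicators $\one[s\in J]$. Let $g(\lambda)$ be its mean when each $s$ lies in $J$ independently with probability $\lambda$. Then $g$ is a polynomial of degree at most $k$, and Markov's inequality for polynomials gives
\[
\sum_s\big(c_k(S)-c_k(S\setminus s)\big)=g'(1)\le2k^2\max_{[0,1]}|g|\le2k^2\max_J|c_k(J)|.
\]
Finally $\EE\,\ell(w^{S\setminus s})=\sum_kk\big(c_k(S)-c_k(S\setminus s)\big)q^k$. By \eqref{eq:coeff}, the sum over $s$ is at most $Cnq\sum_kk^2(q/r)^{k-1}$.
\end{proof}

\begin{lemma}\label{l:degrees}
There is an absolute constant $q_0\in(0,1/24]$ with the following properties. If $q>q_0$, then all $d_s\le C$. If $q\le q_0$, then all $h_s\le C\log(1/q)$, and
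\begin{equation}\label{eq:cubes}
\sum_{s\in U}\big(q\,|\partial s\cap U|\big)^3\le C|U|\qquad\text{for all }U\subseteq S.
\end{equation}
\end{lemma}
\begin{proof}
Let $q\le1$, and let $A\subseteq\partial s$ have $d$ elements. Every subset of $A$ is the support of a word with distinct letters, so $W_A(q)\ge(1+q)^d$. By Lemma~\ref{l:basic},
\[
p(1-dq^2)\le\PP\big(X_s=1,\ \Des(w)\cap A=\emptyset\big)\le1/W_A(q)\le(1+q)^{-d}.
\]
Choose $q_0$ such that the outer inequality is false for $d=\lfloor1/(2q^2)\rfloor$ whenever $q\le q_0$. For such $q$ we get $d_s<1/(2q^2)$, and then $q(1+q)^{d_s}\le3$. This bounds $h_s$. If $q>q_0$, we apply it with the parameter $q_0$ to bound $d_s$.

For \eqref{eq:cubes} we may replace $W$ by $W_U$. Use the parameter $q'=q/2$ and put $y_s\coloneqq q'(1+q')^{d_s}\le3$. By (C1), a product of distinct neighbours of $s$, followed by $s$, lies in $W^{S\setminus s}$. Therefore $\PP(w^{S\setminus s}\ne1)\ge y_s/(1+y_s)\ge y_s/4$. Proposition~\ref{p:length} with $r=q$ gives $\sum_s(1+q')^{d_s}\le Cn$, and $(1+q')^{d_s}\ge\exp(qd_s/4)\ge c(qd_s)^3$.
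\end{proof}

\begin{lemma}\label{l:varlower}
If $\rho\le9/10$, then $\VV(D)\ge vn(1-q/\rho)/15$.
\end{lemma}
\begin{proof}
Let $0<x\le9/10$. The function $\psi(j)=jx^j/(1-x^j)$ is convex in $j>0$, so for $3\le m<\infty$,
\[
\frac{xa_m'(x)}{a_m(x)}=1-\psi(m-2)+\psi(m)\ge1-\psi(1)+\psi(3)=\frac{1-x^2}{1+x+x^2}\ge\frac1{15}.
\]
Hence $a_m(q)\le(q/r)^{1/15}a_m(r)$ for $q<r<\rho$, and this also holds for $m=\infty$. The variance of $D$ at the parameter $r$ is non-negative, which means that $\sum_s\sum_{t\sim s}a_{m_{st}}(r)\le n$. It follows that $\VV(D)\ge vn(1-(q/r)^{1/15})\ge vn(1-q/r)/15$. Let $r\to\rho$.
\end{proof}

\section{Bounds for the local terms}\label{s:local}
This section is devoted to the following estimate, which holds on the whole range $0<q<\rho$.

\begin{proposition}\label{p:local}
Let $\Lambda_D\coloneqq\sum_s(X_s-p)\delta_s$ and $\Lambda_N\coloneqq\sum_s(X_s-p)N_s$. Each of
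\[
\VV\Big(v\sum_s\delta_s\Big),\qquad\EE\Lambda_D^2,\qquad\EE\Lambda_N^2,\qquad v\sum_s\EE\delta_s^2,\qquad v^2\sum_s\EE|\nabla_sN|
\]
is at most $C\,\VV(D)$.
\end{proposition}

By symmetry we may assume $q\le1$, so that $q/4\le v\le p\le q$. Put
\[
e_s\coloneqq\EE\delta_s^2\qquad\text{and}\qquad\cE\coloneqq q\sum_se_s.
\]
We will bound all five quantities by $C\cE$ and show that $\cE\le C\VV(D)$. For $q\le q_0$ and $|I|\le8$, counting words gives
\begin{equation}\label{eq:words}
W_I(q)\le2\qquad\text{and}\qquad\PP(\ell(w_I)\ge j)\le2(8q)^j.
\end{equation}

\subsection{Vertices of large degree}
In this subsection $q\le q_0$. Call $s$ a \emph{hub} if $h_s\ge6$. Call $u$ a \emph{partner} of $t$ if
\[
u\sim t,\qquad h_t\le2\qquad\text{and}\qquad q\,|B(u)\setminus B(t)|\le1/4.
\]
In that case $|B(u)|\le3/q$. Let $M_u\coloneqq q^2\sum_{(t,s)}h_s^2$, where the sum runs over the pairs such that $u$ is a partner of $t$ and $s\sim t$ is a hub. The next lemma says that hubs force $\delta_u$ to fluctuate at nearby vertices.

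\begin{lemma}\label{l:partner}
For every $u\in S$ we have $e_u\ge c\min(M_u,1)$.
\end{lemma}
\begin{proof}
Assume $M_u>0$. Let $\mathcal W$ be the set of words $x=tsab$ with $(t,s)$ as above and with distinct $a,b\in\partial s\setminus B(u)$. Since $|\partial s\setminus B(u)|\ge d_s/2$, we have $M_u/8\le q^4|\mathcal W|\le M_u$. For such a word let $I=\{t,s,a,b\}$ and
\[
E_x\coloneqq\{w\mid w_I=x\text{ and }\Des(w)\cap B(u)=\emptyset\}.
\]
On $E_x$ we have $\delta_u=1$. So $e_u\ge\PP(\bigcup_xE_x)$, which we estimate by the second moment method.

Let $\mathcal Y$ be the set of $y\in W$ such that $y$ has no descent in $I\cup(B(u)\setminus B(t))$ and $y^{+t}$ has no descent in $\partial t$. Its complement has probability at most $4q+1/4+d_tq^2\le1/2$. For $y\in\mathcal Y$ we have $(yx)_I=x$ and $\ell(yx)=\ell(y)+4$. The descents of $yx$ inside $I$ lie in $\{a,b\}$. By (C3), those outside $I$ are descents of both $yt$ and $y$. Hence $yx\in E_x$, and $\PP(E_x)\ge q^4/2$.

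Fix $x$, and let $x'=t's'a'b'\in\mathcal W$ have support $I'$. On $E_x\cap E_{x'}$, the element $z=w_{I\cup I'}$ has a reduced word ending in $x$ and one ending in $x'$. Thus $\ell(z)\ge|I\cup I'|$. Suppose that equality holds. By (C1), $s'$ comes after $t'$, and $a',b'$ come after $s'$, also in the word ending in $x$. So equality is only possible if
\[
\text{(i)}\ \ t',s'\notin I\qquad\text{or}\qquad\text{(ii)}\ \ s',a',b'\in I.
\]
The sum of $q^{|I'\setminus I|}$ over the words $x'$ of type (i) is at most $q^2\sum_{(t',s')}(h_{s'}+4)^2\le3M_u$. Over those of type (ii) it is at most $24(h_u+4)\le C$. Over all words it is at most $(4+\max_sh_s)^4\le C/q$ by Lemma~\ref{l:degrees}. Words of neither type gain a factor $q$ in \eqref{eq:words}, so
\[
\sum_{x'}\PP(E_x\cap E_{x'})\le Cq^4(1+M_u).
\]
By the Cauchy--Schwarz inequality, $\PP(\bigcup_xE_x)\ge cq^4|\mathcal W|/(1+M_u)\ge c\min(M_u,1)$.
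\end{proof}

\begin{lemma}\label{l:hubs}
Let $\Pi$ be the number of induced paths on three vertices in the Coxeter graph. Then $q^3\Pi+q\sum_{s\text{ hub}}h_s^3\le C\cE$.
\end{lemma}
\begin{proof}
For an induced path $t\sim s\sim t'$ we have $\EE(b_{st}b_{st'})\ge\PP(w_{\{s,t,t'\}}=tt')\ge q^2/2$. Since $k(k-1)\le2(1-k)^2$ for integers $k\ge0$, this gives
\[
q^2\Pi\le\sum_s\EE\big(k_s(k_s-1)\big)\le2\sum_se_s.
\]

Let $U$ be the set of vertices that have fewer than $1/(8q)$ partners $u$ with $M_u\le1$. It contains all hubs. Every $t\in U$ falls into one of the following classes.
\begin{itemize}
\item $h_t\notin[1/2,2]$. As $3h_t/4\le\EE k_t\le h_t$, we then have $e_t\ge(1-\EE k_t)^2\ge1/4$.
\item $h_t\le2$, and at least $1/(8q)$ neighbours of $t$ are not partners of $t$. Then $t$ is an end of at least $1/(32q^2)$ induced paths, so this class has at most $64q^2\Pi$ members.
\item $t$ has at least $1/(8q)$ partners $u$ with $M_u>1$. Each such $u$ has at most $3/q$ neighbours, and $e_u\ge c$ by Lemma~\ref{l:partner}. So this class has at most $C\sum_ue_u$ members.
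\end{itemize}
Hence $|U|\le C\sum_se_s$. By \eqref{eq:cubes}, the sum of $h_s^3$ over the hubs with at least half of their neighbours in $U$ is at most $C|U|$. Every other hub $s$ contributes at least
\[
q^2\cdot\frac{d_s}2\cdot\frac1{8q}\cdot h_s^2=\frac{h_s^3}{16}
\]
to $\sum_{u:M_u\le1}M_u$, and this sum is at most $C\sum_ue_u$ by Lemma~\ref{l:partner}.
\end{proof}

\subsection{Proof of \texorpdfstring{Proposition~\ref{p:local}}{Proposition 4.1}}
We first note that
\begin{equation}\label{eq:weighted}
q\sum_s(1+h_s)\EE N_s\le q\sum_s(1+h_s)e_s\le C\cE.
\end{equation}
The first inequality is Lemma~\ref{l:basic}(2). The second is clear for $q>q_0$, where the degrees are bounded. For $q\le q_0$ it follows from Lemma~\ref{l:hubs}, because \eqref{eq:words} gives $e_s\le1+\EE k_s^2\le Ch_s^2$ for every hub.

Now let either $\gamma_s=p$ for all $s$ or $\gamma_s=X_s$ for all $s$. In both cases $\gamma_s$ has mean $p$ and is independent of $\delta_s$. We claim that
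\begin{equation}\label{eq:localvar}
\VV\Big(\sum_s\gamma_s\delta_s\Big)\le C\cE.
\end{equation}
The summand $\gamma_s\delta_s$ is a function of $w_{B(s)}$. If $q>q_0$, it is therefore uncorrelated with all but $C$ other summands, and \eqref{eq:localvar} follows. Let $q\le q_0$. By (C4) we have $\gamma_s\sum_{t\in B(s)}\gamma_t\le(4+h_s)\gamma_s$. Using $2|\delta_s\delta_t|\le\delta_s^2+\delta_t^2$ and \eqref{eq:weighted}, we obtain
\[
\sum_s\sum_{t\in B(s)}\Cov(\gamma_s\delta_s,\gamma_t\delta_t)\le\sum_s\sum_{t\in B(s)}\big(\EE(\gamma_s\gamma_t\delta_s^2)+p^2e_s\big)\le C\cE.
\]
For $t\notin B(s)$, expand $\gamma_s\delta_s=\gamma_s-\sum_{s'\sim s}\gamma_sb_{ss'}$, and do the same for $t$. This produces covariances of a function of $w_A$ and a function of $w_{A'}$, where $A$ is $\{s\}$ or $\{s,s'\}$, and $A'$ is $\{t\}$ or $\{t,t'\}$. Such a covariance vanishes unless $I=A\cup A'$ is connected. Its modulus is at most $Cq^{|I|}$ by \eqref{eq:words}: a factor $b_{ss'}$ forces $s'\in\supp(w_I)$, and a factor $\gamma_s$ either equals $p$ or forces $s\in\supp(w_I)$. Each $I$ arises at most $C$ times, has at most four elements, and contains an induced path on three vertices. The sum of $q^{|I|}$ over the sets without hubs is at most $Cq^3\Pi$. Counting the other sets by a vertex of maximal degree, we see that they contribute at most $Cq\sum_{s\text{ hub}}h_s^3$. Lemma~\ref{l:hubs} now gives \eqref{eq:localvar}.

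By \eqref{eq:localvar}, the first two quantities of the proposition are at most $C\cE$; here we use $\EE\Lambda_D=0$. From \eqref{eq:parts} we get
\[
\cE/4\le v\sum_se_s=\Cov(\Lambda_D,D)\le C\sqrt{\cE\,\VV(D)},
\]
and therefore
\begin{equation}\label{eq:energy}
\cE\le C\,\VV(D).
\end{equation}

It remains to treat the two terms involving $N$. If $t\notin B(s)$, then $N_s$, $N_t$ and $X_t$ are invariant under $w\mapsto ws$, so the corresponding summands of $\Lambda_N$ are orthogonal. With (C4) and \eqref{eq:weighted},
\[
\EE\Lambda_N^2\le\sum_s\sum_{t\in B(s)}\EE\big((X_sX_t+p^2)N_s\big)\le Cq\sum_s(1+h_s)\EE N_s\le C\cE.
\]
Next, $\nabla_sN_t=0$ unless $s\sim t$, and
\[
\EE|\nabla_sN_t|\le\EE N_t(w^{+s})+\EE N_t(w^{-s})\le\EE(X_sN_t)/p+2\EE N_t.
\]
If $N_t=1$, then $\Des(w)\subseteq\Des(w^{+t})$ by Lemma~\ref{l:basic}, so $\sum_{s\sim t}X_s\le3$ by (C4). Hence
\[
v^2\sum_s\EE|\nabla_sN|\le v^2\sum_t(3/p+2d_t)\EE N_t\le C\cE.
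\]
Together with \eqref{eq:energy}, this proves the proposition.\qed

\section{The variance of \texorpdfstring{$Z$}{Z}}\label{s:Z}

\begin{proposition}\label{p:Z}
If $W$ is irreducible, then $\VV(Z)\le C\varepsilon^{-4}\,\VV(T)$.
\end{proposition}

\subsection{A covariance inequality}
For $A,A'\subseteq S$, let $\phi(A,A')$ be the probability that $\supp(w^{S\setminus A})$ meets $A'$. By (C2),
\begin{equation}\label{eq:phi}
1-\phi(A,A')=\frac{W_{S\setminus A}(q)\,W_{S\setminus A'}(q)}{W(q)\,W_{S\setminus(A\cup A')}(q)},
\end{equation}
so $\phi$ is symmetric.

\begin{lemma}\label{l:cov}
\begin{enumerate}
\item If $t\in J$, then $N_t(w)\le N_t(w_J)$.
\item If $t\in K\coloneqq S\setminus B(s)$, then $\Cov(N_s,N_t)\le\phi(B(s),B(t))\cdot\EE N_s\cdot\EE N_t(w_K)$.
\item For all $s,t$ we have $p^2\phi(B(s),B(t))\le\phi(\{s\},\{t\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $u=w^J$ and $y=w_J$. If $wtw^{-1}=r\in S$, then $ru=u\cdot yty^{-1}$. So $\ell(u)+\ell(yty^{-1})=\ell(ru)\le\ell(u)+1$, and $yty^{-1}$ is a generator.

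(2) Write $u=w^K$ and $y=w_K$. As $y$ commutes with $s$, we have $N_s(w)=N_s(u)$. By (1) and independence, $\EE(N_sN_t)\le\EE N_s\cdot\EE N_t(y)$. If $\supp(u)$ avoids $B(t)$, then $u$ commutes with $t$, and $N_t(w^{-1})=N_t(y^{-1})$. The laws of $w$ and $y$ are invariant under inversion, so $\EE N_t\ge\big(1-\phi(B(s),B(t))\big)\EE N_t(y)$. The two inequalities give the claim.

(3) Let $u\in W^{S\setminus A}$ be such that $\supp(u)$ meets $\partial t$ and does not contain $t$. Then $\ell(tu)=\ell(u)+1$. In every reduced word for $tu$, the letter $t$ occurs once and precedes all its neighbours, because braid moves preserve this property. Hence $t\notin\Des(tu)$. By (C3), a descent $r$ of $tu$ that is not a descent of $u$ would satisfy $tu=ur$, and comparing supports would give $r=t$. Therefore $tu\in W^{S\setminus A}$. The injection $u\mapsto tu$ shows that $\phi(A,B(t))\le(1+1/q)\phi(A,\{t\})$. Apply this twice, using the symmetry of $\phi$.
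\end{proof}

\subsection{Groups that are neither finite nor affine}
Here $\rho\le9/10$ and $\varepsilon=1-q/\rho$. Since $\sum_t\phi(\{s\},\{t\})=\EE|\supp(w^{S\setminus s})|$, Lemma~\ref{l:cov} gives
\[
\VV(Z)\le p^2\,\VV(N)\le p^2\sum_s(d_s+1)\EE N_s+\sum_s\EE\,\ell(w^{S\setminus s}).
\]
The first term is at most $C\VV(D)$ by \eqref{eq:weighted} and \eqref{eq:energy}. The second is at most $Cnq\varepsilon^{-3}\le C\varepsilon^{-4}\VV(D)$ by Proposition~\ref{p:length} and Lemma~\ref{l:varlower}. As $2\VV(D)\le\VV(T)$, Proposition~\ref{p:Z} follows in this case.

\subsection{Finite and affine groups}
We may assume $q\le1$. If $n<12$, then $0\le Z\le3$, and so $\VV(Z)\le3\EE Z\le2\VV(T)$. Let $n\ge12$. By the classification, the Coxeter graph has degree at most $3$ and at most $n$ edges. All edges have label $3$, except for at most two with label $4$. Since $a_3\le1/3$ and $a_4\le1/2$, we get $\VV(D)\ge vn/4$. It therefore suffices to show that $\VV(N)\le Cn$.

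We claim that in every irreducible finite or affine system of rank $m$,
\begin{equation}\label{eq:Nsmall}
\EE N_t\le12\,(1-q+1/m)\qquad\text{for all but at most two generators }t.
\end{equation}
This is trivial for $m<12$. Otherwise, deleting at most two vertices leaves a graph of type $\cox A$. Each remaining $t$ is thus an end of a subgraph of type $\cox A_j$ with $j\ge m/3$. By Lemma~\ref{l:cov}(1), $\EE N_t$ is at most the probability that $|\pi(1)-\pi(2)|=1$ for a Mallows distributed $\pi\in\Sym(j+1)$. Given $\pi(1)$, the entry $\pi(2)$ is the $i$-th smallest remaining value with probability $q^{i-1}/(1+\dots+q^{j-1})\le1-q+1/j$. This proves \eqref{eq:Nsmall}.

For $q<1$, logarithmic differentiation of \eqref{eq:solomon} and of Bott's formula shows that such a system also satisfies
\begin{equation}\label{eq:meanlength}
\Big|\EE\,\ell(w)-\frac{mq}{1-q}\Big|\le C\sum_{k\ge1}\frac{kq^k}{1-q^k}=C\sum_{j\ge1}\frac{q^j}{(1-q^j)^2}\le\frac C{(1-q)^2}.
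\end{equation}
The last step uses $1+\dots+q^{j-1}\ge jq^{(j-1)/2}$.

Fix $s$ and let $K=S\setminus B(s)$. This set has at least $n-4$ elements and at most six components, all of finite type. Applying \eqref{eq:meanlength} to $W$ and to these components gives $\EE\,\ell(w^K)\le C(1-q)^{-2}$. Put $L\coloneqq\min(n,(1-q)^{-2})$, with $L=n$ if $q=1$. Then
\[
\sum_{t\in K}\phi(B(s),B(t))\le\min\big(n,4\,\EE\,\ell(w^K)\big)\le CL.
\]
Applying \eqref{eq:Nsmall} to each component of $K$, we obtain
\[
\sum_{t\in K}\phi(B(s),B(t))\,\EE N_t(w_K)\le C\big(1+(1-q)L\big).
\]
By Lemma~\ref{l:cov}(2) and \eqref{eq:Nsmall} for $W$, all but at most two $s$ satisfy
\[
\Cov(N_s,N)\le4+C(1-q+1/n)\big(1+(1-q)L\big)\le C.
\]
For the others, $\Cov(N_s,N)\le n$. Hence $\VV(N)\le Cn$, which completes the proof of Proposition~\ref{p:Z}.\qed

\section{Normal approximation via Stein's method}\label{s:stein}
From now on, every irreducible component has its own parameter. Let $\alpha$ range over the $2n$ moves $w\mapsto ws$ and $w\mapsto sw$. Define $X_\alpha$, $p_\alpha$, $v_\alpha$ and $\nabla_\alpha$ as before, using $q_s$, so that \eqref{eq:parts} holds for each $\alpha$. Let $R=aD+bD'$ with $|a|,|b|\le1$. Put $\lambda_\alpha=a$ for right moves and $\lambda_\alpha=b$ for left moves. Then $R=\sum_\alpha\lambda_\alpha X_\alpha$, and we set
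\[
\Gamma\coloneqq\sum_\alpha\lambda_\alpha v_\alpha\nabla_\alpha R,\qquad\Lambda\coloneqq\sum_\alpha|\lambda_\alpha|(X_\alpha-p_\alpha)\nabla_\alpha R.
\]
By \eqref{eq:parts}, $\EE\Gamma=\VV(R)$. For a right move we have $\nabla_sR=a\delta_s+bN_s$, and left moves are symmetric. Thus $\Gamma=a^2G(w)+b^2G(w^{-1})+2abZ$ with $G=\sum_sv_s\delta_s$. The components are independent, so the bounds of Proposition~\ref{p:local} add up over them. This yields
\begin{equation}\label{eq:errors}
\VV(\Gamma-2abZ)+\EE\Lambda^2+\sum_\alpha v_\alpha\EE\big((\nabla_\alpha R)^2+|\nabla_\alpha Z|\big)\le C\,\VV(D).
\end{equation}

The next proof uses the monotonicity argument of Shao--Zhang \cite{SZ}; see \cite{ERTZ} for a version with discrete gradients.

\begin{proposition}\label{p:stein}
If $\VV(R)>0$, then $\displaystyle\dK(R)\le\frac{C\sqrt{\VV(D)}+2|ab|\,\EE|Z-\EE Z|}{\VV(R)}$.
\end{proposition}
\begin{proof}
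Fix $x$, and let $f$ be the bounded solution of $f'(y)-yf(y)=\one[y\le x]-\Phi(x)$, where this equation defines $f'(x)$. By \cite[Lemma 2.3]{CGS}, we have $|f'|\le1$, and $yf(y)$ is increasing and of modulus at most $1$. So $g(y)\coloneqq yf(y)+\one[y>x]$ is increasing, $|g|\le2$, and $|f'(y)-f'(y')|\le|g(y)-g(y')|$. Integrating $f'$ between the two values of $\widetilde R$ on an orbit of $\alpha$ gives
\[
\big|\nabla_\alpha f(\widetilde R)-f'(\widetilde R)\nabla_\alpha\widetilde R\big|\le\nabla_\alpha\widetilde R\cdot\nabla_\alpha g(\widetilde R).
\]
By \eqref{eq:parts} we have $\EE(\widetilde Rf(\widetilde R))=\VV(R)^{-1/2}\sum_\alpha\lambda_\alpha v_\alpha\EE\nabla_\alpha f(\widetilde R)$. A second application of \eqref{eq:parts} shows that
\[
\big|\VV(R)\,\EE(\widetilde Rf(\widetilde R))-\EE(\Gamma f'(\widetilde R))\big|\le\sum_\alpha|\lambda_\alpha|v_\alpha\EE\big(\nabla_\alpha R\cdot\nabla_\alpha g(\widetilde R)\big)=\EE(\Lambda g(\widetilde R)).
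\]
Hence $\VV(R)\,|\PP(\widetilde R\le x)-\Phi(x)|\le\EE|\Gamma-\EE\Gamma|+2\EE|\Lambda|$. The claim follows from \eqref{eq:errors}.
\end{proof}

Even when $Z$ is not concentrated, $T$ is close to a Gaussian with random variance. We show this by an interpolation in the spirit of \cite{NNP}. Put
\[
\sigma^2\coloneqq\VV(T)\qquad\text{and}\qquad Y\coloneqq\frac{2\VV(D)+2Z}{\sigma^2}=1+\frac{2(Z-\EE Z)}{\sigma^2}.
\]

\begin{proposition}\label{p:mixture}
For all $\xi\in\mathbb R$, we have $\big|\EE e^{i\xi\widetilde T}-\EE e^{-\xi^2Y/2}\big|\le C(1+|\xi|)^3/\sigma$.
\end{proposition}
\begin{proof}
Take $a=b=1$, and assume $\xi\ge0$. For $0\le\tau\le\xi$, let $F=\exp\big(i\tau\widetilde T-(\xi^2-\tau^2)Y/2\big)$. Since $Y\ge0$, we have $|F|\le1$ and
\[
|\nabla_\alpha F-i\tau F\nabla_\alpha\widetilde T|\le\xi^2\big((\nabla_\alpha\widetilde T)^2+|\nabla_\alpha Y|\big)/2.
\]
By \eqref{eq:parts} and \eqref{eq:errors}, it follows that $|\EE(\widetilde TF)-i\tau\EE(\Gamma F)/\sigma^2|\le C\xi^2/\sigma$. The variable $\Gamma-\sigma^2Y$ is the centred version of $\Gamma-2Z$, so \eqref{eq:errors} also gives $\EE|\Gamma/\sigma^2-Y|\le C/\sigma$. Therefore
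\[
\Big|\frac{d}{d\tau}\EE F\Big|=\big|\EE\big((i\widetilde T+\tau Y)F\big)\big|\le C(\xi+\xi^2)/\sigma.
\]
Integrate over $\tau\in[0,\xi]$.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
``$(2)\Rightarrow(1)$'': Apply Proposition~\ref{p:stein} with $a=b=1$, and use $2\VV(D)\le\VV(T)$.

\noindent``$(1)\Rightarrow(2)$'': The variance diverges by \eqref{eq:lower}. Proposition~\ref{p:mixture} with $\xi=1$ then gives $\EE e^{-Y_n/2}\to e^{-1/2}$. By strict convexity,
\[
e^{-y/2}-e^{-1/2}+\tfrac12e^{-1/2}(y-1)\ge c\min\big(|y-1|,|y-1|^2\big).
\]
As $\EE Y_n=1$, the mean of the left-hand side at $y=Y_n$ tends to zero. Hence $\EE|Y_n-1|\to0$, which is the condition on $Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
The lower bound is \eqref{eq:lower}. Summing Proposition~\ref{p:Z} over the irreducible components gives $\EE|Z-\EE Z|\le C\varepsilon^{-2}\sqrt{\VV(T)}$. The two upper bounds now follow from Proposition~\ref{p:stein} with $(a,b)=(1,1)$ and $(a,b)=(1,0)$.
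\end{proof}

\begin{corollary}\label{c:joint}
Assume the equivalent conditions of Theorem~\ref{t:criterion}, and suppose that the correlation $\EE Z_n/\VV(D_n)$ of $D_n$ and $D_n'$ tends to $r$. Then $(\widetilde D_n,\widetilde D_n')$ converges in distribution to a centred Gaussian vector with unit variances and correlation $r$.
\end{corollary}
\begin{proof}
The variance of $a\widetilde D_n+b\widetilde D_n'$ tends to $a^2+b^2+2abr$. If this limit is zero, the combination tends to zero in probability. Otherwise it is asymptotically normal by Proposition~\ref{p:stein}, because $\VV(T_n)\le4\VV(D_n)$. Now apply the Cram\'er--Wold theorem.
\end{proof}

We finish with two sequences for which the variance diverges and the CLT fails. Both are right-angled, that is, all edges have label $\infty$. In such a group, distinct generators are not conjugate and the centraliser of $s$ is $W_{S\setminus\partial s}$, so $N_s=\one[w\in W_{S\setminus\partial s}]$. By \eqref{eq:steinberg}, $f_J(q)$ is the sum of $(-p)^{|I|}$ over the independent sets $I\subseteq J$. By Pringsheim's theorem, $\rho$ is the least positive zero of $f_S$.

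\begin{example}\label{ex:star}
Let $W_n=(\mathbb Z/2)^n*\mathbb Z/2$, whose Coxeter graph is a star with $n$ leaves. Here
\[
f_S(q)=(1+q)^{-n}\big(1-q(1+q)^{n-1}\big).
\]
Fix $0<\theta<1$ and define $q=q_n$ by $q(1+q)^{n-1}=\theta$. Then $q_n<\rho_n$, and $nq_n\sim n\rho_n\sim\log n$. The subgroup $A=(\mathbb Z/2)^n$ has probability $1-\theta$, and $0\le N-n\one[w\in A]\le1$. By Lemma~\ref{l:basic},
\[
\VV(D_n)\sim\log n\qquad\text{and}\qquad\VV(T_n)\sim(4-2\theta)\log n.
\]
Proposition~\ref{p:mixture} shows that the law of $\widetilde T_n$ converges to the mixture
\[
\theta\,\mathcal N\Big(0,\frac1{2-\theta}\Big)+(1-\theta)\,\mathcal N\Big(0,\frac2{2-\theta}\Big),
\]
which is not Gaussian. On $[q_n,\rho_n]$, the derivative of $\log(q(1+q)^{n-1})$ with respect to $\log q$ is asymptotic to $\log n$. Hence $\varepsilon_n\VV(T_n)\to(4-2\theta)\log(1/\theta)$. So Theorem~\ref{t:rate} becomes false if $\varepsilon^2$ is replaced by $\varepsilon^\kappa$ with $\kappa<1/2$.
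\end{example}

\begin{example}\label{ex:tree}
Let $\mathcal B$ be the complete binary tree of depth $m\ge2$ with root $o$. Take a complete graph on eight vertices, and join each of two of its vertices to the root of its own copy of $\mathcal B$. The resulting graph has maximal degree $8$ and $n=2^{m+2}+6$ vertices.

Let $p\le1/8$ and $a\in J\subseteq\mathcal B$. We have $f_J=f_{J\setminus a}-pf_{J\setminus B(a)}$. An induction, as in work of Shearer \cite{She}, shows that $f_J/f_{J\setminus a}$ lies in $[3/4,1]$ if $a$ has at most two neighbours in $J$, and in $[2/3,1]$ in general. Put $r\coloneqq f_{\mathcal B\setminus o}/f_{\mathcal B}\in(1,4/3]$. Then
\[
f_S=f_{\mathcal B}^2\,\zeta\qquad\text{with}\qquad\zeta\coloneqq1-6p-2pr,
\]
and $\rho$ is the first zero of $\zeta$, which occurs before $p=1/8$.

Let $a$ be the parent of a leaf. Let $r'$ be the analogue of $r$ for $\mathcal B\setminus a$, and set $\gamma\coloneqq p(r-r')$. Now $r$ is the length generating function of the elements of $W_{\mathcal B}$ with descents in $\{o\}$, and $r'$ counts those whose support avoids $a$. The product along the path from $a$ to $o$ shows that $\gamma>0$ for $q>0$. So we can choose $q<\rho$ with $\zeta=\gamma$. For this choice $1\le6p+3pr\le10p$.

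Let $\beta\coloneqq f_{\mathcal B}/f_{\mathcal B\setminus a}\ge2/3$. For leaves $s$ and $t$ of different trees,
\[
\EE N_s=\EE N_t=\frac{\beta\zeta}{\zeta+\gamma}=\frac\beta2\qquad\text{and}\qquad\EE(N_sN_t)=\frac{\beta^2\zeta}{\zeta+2\gamma}=\frac{\beta^2}3,
\]
so $\Cov(N_s,N_t)\ge1/27$. All other covariances are non-negative by \eqref{eq:phi}. Hence $\VV(N)\ge cn^2$, and $\EE|Z-\EE Z|\ge v\VV(N)/n\ge cn$. On the other hand, $cn\le2\EE Z\le\VV(T)\le n$. By Theorem~\ref{t:criterion}, the CLT fails as $m\to\infty$, although the variance grows linearly in the rank.
\end{example}

\begin{thebibliography}{99}
\bibitem{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter Groups}. Springer, 2005.
\bibitem{BR} B.~Br\"uck and F.~R\"ottger. A central limit theorem for the two-sided descent statistic on Coxeter groups. \emph{Electron. J. Combin.} 29(1), P1.1, 2022.
\bibitem{CD} S.~Chatterjee and P.~Diaconis. A central limit theorem for a new statistic on permutations. \emph{Indian J. Pure Appl. Math.} 48, 561--573, 2017.
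\bibitem{CGS} L.~H.~Y.~Chen, L.~Goldstein and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{ERTZ} P.~Eichelsbacher, B.~Redno\ss, C.~Th\"ale and G.~Zheng. A simplified second-order Gaussian Poincar\'e inequality in discrete setting with applications. arXiv:2108.05216.
\bibitem{Fer} V.~F\'eray. On the central limit theorem for the two-sided descent statistics in Coxeter groups. \emph{Electron. Commun. Probab.} 25, 1--6, 2020.
\bibitem{He} J.~He. A central limit theorem for descents of a Mallows permutation and its inverse. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022. arXiv:2005.09802.
\bibitem{Hum} J.~E.~Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.
\bibitem{KS} T.~Kahle and C.~Stump. Counting inversions and descents of random elements in finite Coxeter groups. \emph{Math. Comp.} 89, 437--464, 2020.
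\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan. \emph{Multiplicative Number Theory I. Classical Theory}. Cambridge University Press, 2007.
\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4, 301--313, 1994.
\bibitem{NNP} I.~Nourdin, D.~Nualart and G.~Peccati. Quantitative stable limit theorems on the Wiener space. \emph{Ann. Probab.} 44, 1--41, 2016.
\bibitem{Oz} A.~\"Ozdemir. Martingales and descent statistics. \emph{Adv. in Appl. Math.} 140, 2022.
\bibitem{Roe} F.~R\"ottger. Asymptotics of a locally dependent statistic on finite reflection groups. \emph{Electron. J. Combin.} 27(2), P2.24, 2020.
\bibitem{SZ} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108, 2019.
\bibitem{She} J.~B.~Shearer. On a problem of Spencer. \emph{Combinatorica} 5, 241--245, 1985.
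\bibitem{Sun} M.~Sun. A central limit theorem on two-sided descents of Mallows distributed elements of finite Coxeter groups. arXiv:2406.07597.
\bibitem{Ter} T.~Terragni. On the growth of a Coxeter group. \emph{Groups Geom. Dyn.} 10, 2016. arXiv:1312.3437.
\bibitem{Vat} V.~A.~Vatutin. The numbers of ascending segments in a random permutation and in the inverse to it are asymptotically independent. \emph{Discrete Math. Appl.} 6, 1996.
\end{thebibliography}

\end{document}
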